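# One static cavity mode as a universal quantum simulator of finite-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single cavity mode with a time-independent light pattern can simulate interactions between individual lattice sites. The atoms need no interaction other than the global one induced by light. They tunnel from a dark lattice into illuminated side wells, which can be occupied at low energy only in combinations whose scattered fields cancel. We prove that the low-energy spectrum and dynamics then reproduce any Hamiltonian with one- and two-body terms, for bosons or fermions, with polynomial resources. This includes the extended Bose-Hubbard model with an arbitrary interaction profile. For finite-range spin models on $N$ sites, a coupling of order $N^3/\epsilon^3$ gives the free energy per site to accuracy $\epsilon$. Consequently, the ground-state problem of independent atoms with one global density interaction is QMA-complete. We also prove that, at bounded couplings, simulating general spin models requires a number of modes proportional to $N$.

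## I. Introduction

Atoms in an optical lattice normally interact only when they share a site. A cavity provides the opposite extreme, in which every illuminated atom interacts with every other. Many models of interest for quantum simulation lie between these limits.

Caballero-Benitez, Mazzucchi and Mekhov [1] proposed to reach this regime by structuring the light. With $R$ cavity modes they obtain a tunable interaction between $R$ macroscopic groups of sites. As they point out, this replaces the problem of atoms on sites by a problem for the populations of the groups. Other schemes reach finer resolution in two ways. One uses more modes as more sites are to be resolved [2,3]. The other modulates or scans the drive in time, producing a time-averaged Hamiltonian [4–6]. With a fixed number of static modes and the usual scaling of the coupling, the thermodynamics is of mean-field type [7,8].

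Here we show that neither many modes nor a time-dependent drive is needed. One static mode simulates the original site-resolved problem, including its ground state. It also simulates every multimode Hamiltonian of Ref. [1]. To our knowledge, these are the first such results for a static scheme with a fixed number of modes. The costs are empty auxiliary wells, programmable classical tunneling, and energy scales that grow polynomially with system size. We show that polynomial growth is unavoidable when the light alone couples the atoms.

Several ingredients have precedents. Constraints imposed by scattered light select correlated tunneling events [9,10]. A strong cavity interaction can reshape an existing short-range interaction [11]. A single term with integer weights can protect many local constraints [12]. Virtual excitation of auxiliary states underlies perturbative gadgets [13–15] and universal Hamiltonians [16], and we use the local-rotation argument of Ref. [15]. Those gadgets, like the hardness proof for the Bose-Hubbard model [17], start from an extensive number of local interactions. Our only interaction is the square of one density operator. Hastings introduced a related class of single-square qubit Hamiltonians as the quantum knapsack problem [18].

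The article is organized as follows. We introduce the model and derive two operator bounds on its effective Hamiltonian. We apply them first to itinerant atoms and then to spin models in the thermodynamic limit. Finally, we derive a lower bound on the resources and discuss the results.

## II. The model

As in Ref. [1], we work in the adiabatic, lossless limit. A mode coupled to the density then adds a term $g_{\rm eff}(\sum_i J_{ii}\hat n_i)^2$ to the atomic Hamiltonian, with $|J_{ii}|\le1$. We choose the detuning so that $g_{\rm eff}>0$.

There are $n$ bosons or fermions. The main lattice has operators $b_i$ and is dark, $J_{ii}=0$. For an orbital $\alpha$, write $b(\alpha)=\sum_i\alpha_i^*b_i$ and $\hat n(\alpha)=b^\dagger(\alpha)b(\alpha)$. The target Hamiltonian is

$$H_*=H_0-\sum_{e=1}^K B_e^\dagger B_e,\qquad B_e=b(\alpha_e)b(\beta_e),\qquad \|\alpha_e\|,\|\beta_e\|\le1. \tag{1}$$

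Here $H_0=\sum_jh_j$ acts on the main lattice and conserves the atom number. Section IV shows that every two-body Hamiltonian takes this form, with only one-body terms and a constant in $H_0$.

For each $e$ we add a pair of side wells $c_e,d_e$. Their occupations are $m_e^+,m_e^-$, and we set $m_e=m_e^++m_e^-$ and $N_w=\sum_em_e$. The two wells scatter light with opposite signs:

$$F=\sum_e q_e(m_e^+-m_e^-),\qquad q_e=2e-1. \tag{2}$$

This pattern is a linear ramp of amplitudes and depends on the target only through $K$. The simulator is

$$H=H_0+2s^2N_w+s\sum_e[\hat n(\alpha_e)+\hat n(\beta_e)]+\sqrt{gs}\sum_eq_e(A_e+A_e^\dagger)+gF^2, \tag{3}$$

$$A_e=c_e^\dagger b(\alpha_e)+b^\dagger(\beta_e)d_e .$$

It has two parameters, $s$ and $g$, and its cavity coupling is $g_{\rm eff}=gq_K^2$. Apart from $gF^2$, everything added to $H_0$ is a one-body potential or tunneling term.

The mechanism is as follows. One atom in a side well costs energy $gq_e^2$. Its virtual excursions give a shift $-s$, which the third term cancels. Two atoms in wells of different pairs cost at least $4g$. Two atoms in $c_e$ and $d_e$, however, scatter no light. They are transferred there with amplitude $-2s$ and have energy $4s^2$, which produces $-B_e^\dagger B_e$. The proof must also control all the other many-atom configurations with small $F$.

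To treat itinerant and localized atoms together, we allow the system to consist of disconnected cells with fixed atom numbers. Every $h_j$ conserves these numbers, and each side well lies in the same cell as its orbital. We use the following notation.

- $\nu$ is the largest atom number of a cell. For a single cell, $\nu=n$.
- $h_0=\sum_j\|h_j\|$.
- The support of pair $e$ consists of its side wells and the sites on which $\alpha_e$ or $\beta_e$ is nonzero. Each such support, and the support of each $h_j$, meets at most $z$ pair supports. One may always take $z=K$.
- $P$ projects onto the space $\mathcal H_0$ with empty side wells.

In particular, $\|A_e\|\le2\nu$ and $B_e^\dagger B_e\le\nu^2$.

## III. Effective Hamiltonian: general bounds

**Basic bounds.** *Let $s\ge6\nu$ and $g\ge160sK\nu^2$. There is an isometry $V$ from $\mathcal H_0$ into the full space such that*

$$H\ge H_*+2sN_w-\delta, \tag{4}$$

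$$V^\dagger HV\le H_*+\delta\quad\text{on }\mathcal H_0, \tag{5}$$

$$\eta:=\|V-P\|\le K\nu^2/s+7\nu\sqrt{s/g}, \tag{6}$$

*where, with an absolute constant $C$,*

$$\delta=C\left[z^2\nu^4\Big(\frac{K\nu^2}{s}+\frac{h_0}{s^2}\Big)+\frac{s^2K^2\nu^4+s\nu^2h_0+s^3\nu^2n}{g}\right]. \tag{7}$$

Inequality (4) holds on the whole space, so it excludes spurious low-energy states. We derive the bounds in two steps.

### A. Elimination of the states that scatter light

Write $H=H_r+H_t+gF^2$, where $H_t$ is the tunneling to the side wells. Then $H_r$ commutes with $F$, and $\|H_r\|\le h_0+2s^2n+2sK\nu$.

Define $M_{q_e}=A_e$ and $M_{-q_e}=-A_e^\dagger$, so that $[F,M_p]=pM_p$. Put

$$M=\sum_pM_p=-M^\dagger,\qquad Y=\sum_pM_p^\dagger M_p=\sum_e\{A_e,A_e^\dagger\}.$$

Then

$$H_t=\sqrt{gs}\,[F,M],\qquad [F,Y]=0,\qquad 0\le sY\le y:=8sK\nu^2,$$

and our assumption reads $g\ge20y$.

We use Hilbert's inequality [19],

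$$\Big|\sum_{k\ne l}\frac{\langle u_k|v_l\rangle}{l-k}\Big|\le\pi\Big(\sum_k\|u_k\|^2\Big)^{1/2}\Big(\sum_l\|v_l\|^2\Big)^{1/2}.$$

This vector form follows from the scalar one by summing over components and using the Cauchy-Schwarz inequality. For any vector $\phi$,

$$(p'-p)\langle M_p\phi|M_{p'}\phi\rangle=\langle M_pF\phi|M_{p'}\phi\rangle-\langle M_p\phi|M_{p'}F\phi\rangle .$$

The labels $p$ have spacing two. Applying Hilbert's inequality to each term on the right bounds all the cross terms in $\|M\phi\|^2$:

$$s\|M\phi\|^2\le s\langle\phi|Y|\phi\rangle+\pi y\|F\phi\|\,\|\phi\|. \tag{8}$$

*Lower bound.* Split a unit vector as $\psi=\phi+\chi$, with $F$ even on $\phi$ and odd on $\chi$. Since $M$ reverses this parity,

$$\langle\psi|H_t|\psi\rangle=2\sqrt{gs}\,{\rm Re}\big(\langle F\chi|M\phi\rangle+\langle F\phi|M\chi\rangle\big).$$

As $\|\chi\|\le\|F\chi\|$, Eq. (8) gives $s\|M\chi\|^2\le5y\|F\chi\|^2$. Hence

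$$2\sqrt{gs}\,|\langle F\phi|M\chi\rangle|\le\tfrac g2\|F\phi\|^2+10y\|F\chi\|^2,$$

$$2\sqrt{gs}\,|\langle F\chi|M\phi\rangle|\le(g-10y)\|F\chi\|^2+\frac{g}{g-10y}\,s\|M\phi\|^2 .$$

Now use Eq. (8), together with $g/(g-10y)\le1+20y/g\le2$ and $\langle\phi|Y|\phi\rangle\le\langle\psi|Y|\psi\rangle$. We find

$$\langle\psi|gF^2+H_t|\psi\rangle\ge-s\langle\psi|Y|\psi\rangle-\frac{20y^2}{g}+\frac g2\|F\phi\|^2-2\pi y\|F\phi\|.$$

The last two terms sum to at least $-2\pi^2y^2/g$. With $H'=H_r-sY$, this gives

$$H\ge H'-40y^2/g. \tag{9}$$

*Upper bound.* Let $P_F$ project onto $F=0$. Define

$$Z=-\sqrt{s/g}\,F^{-1}MP_F,\qquad O=(P_F-Z^\dagger Z)^{1/2},\qquad V_1=O+Z .$$

The range of $Z$ has odd $F$, and different $M_p$ lead to orthogonal sectors. Thus

$$\rho:=\|Z\|^2\le\frac sg\sum_e\frac{8\nu^2}{q_e^2}\le\frac{10s\nu^2}{g}\le\frac1{16}.$$

Therefore $V_1$ is an isometry on the sector $F=0$, with $\|P_F-O\|\le\rho$ and $\|V_1-P_F\|\le2\sqrt\rho$.

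Parity gives $OH_tO=Z^\dagger H_tZ=0$. Direct substitution gives $gZ^\dagger F^2Z=sYP_F$ and $Z^\dagger H_tO=-sYO$. On the sector $F=0$ we obtain

$$V_1^\dagger HV_1=OH_rO+Z^\dagger H_rZ+s(Y-YO-OY)\le H'+\rho\,(2y+3\|H_r\|). \tag{10}$$

### B. Elimination of the side wells

Let $\Gamma_e=c_e^\dagger b(\alpha_e)\,d_e^\dagger b(\beta_e)=\pm c_e^\dagger d_e^\dagger B_e$, with the upper sign for bosons. Evaluating the anticommutators in $Y$ gives

$$H'=H_0+\sum_e\big[2s^2m_e-sQ_e-2s(\Gamma_e+\Gamma_e^\dagger)\big], \tag{11}$$

$$Q_e=m_e^+\big[\|\alpha_e\|^2\pm2\hat n(\alpha_e)\big]+m_e^-\big[\|\beta_e\|^2\pm2\hat n(\beta_e)\big].$$

We have $Q_e\le3\nu m_e$, $\|Q_e\|\le6\nu^2$ and $\|\Gamma_e\|\le\nu^2$.

*Lower bound.* We drop the index $e$ and put $w=1+m/2$. Then

$$c^\dagger d^\dagger w^{-1}dc=2m^+m^-/m\le m/2,$$

where the ratio is read as zero for $m=0$. The Cauchy-Schwarz inequality for $w^{-1/2}dc\,\psi$ and $w^{1/2}B\psi$ gives, for any $\lambda>0$,

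$$\Gamma+\Gamma^\dagger\le\lambda m/2+\lambda^{-1}B^\dagger B\,(1+m/2).$$

Choose $\lambda=2s(1-\theta)$, with $\theta=3\nu/s\le1/2$. Each bracket in Eq. (11) is then at least

$$(6s\nu-3s\nu-\nu^2)m-(1+2\theta)B^\dagger B\ \ge\ 2sm-B^\dagger B-6\nu^3/s .$$

Summing over $e$ and using Eq. (9) proves Eq. (4).

*Upper bound.* Now put $\Gamma=\sum_e\Gamma_e$, $S=(\Gamma-\Gamma^\dagger)/2s$ and $\mathcal L(X)=[X,S]$. Split $H'$ into

$$H_a=2s^2N_w,\qquad H_b=-2s(\Gamma+\Gamma^\dagger),\qquad H_c=H_0-s\sum_eQ_e .$$

Since $\mathcal LH_a=-H_b$,

$$e^{-S}(H_a+H_b)e^S=H_a+\int_0^1t\,e^{t\mathcal L}\mathcal LH_b\,dt .$$

This equals $H_a+\frac12\mathcal LH_b$ up to a remainder of norm at most $\frac13\|\mathcal L^2H_b\|$. Moreover,

$$\tfrac12P(\mathcal LH_b)P=P[\Gamma,\Gamma^\dagger]P=-\sum_eB_e^\dagger B_eP .$$

Similarly, $e^{-S}H_ce^S=H_c+\mathcal LH_c$ up to $\frac12\|\mathcal L^2H_c\|$. Here $PH_cP=H_0P$, and $P(\mathcal LH_c)P=0$ because $\mathcal LH_c$ changes $N_w$.

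Each term of $S$ has norm at most $\nu^2/s$. A term $X$ of $H_b$ or $H_c$ meets at most $z$ of them, and each resulting commutator meets at most $2z$. Hence $\|\mathcal L^2X\|\le8z^2\nu^4\|X\|/s^2$. Summing over the terms gives

$$\|Pe^{-S}H'e^SP-H_*P\|\le35z^2K\nu^6/s+4z^2\nu^4h_0/s^2. \tag{12}$$

Since $S$ commutes with $F$, we can take $V=V_1e^SP$. Equations (10) and (12) prove Eq. (5). Finally, $\|V-P\|\le\|S\|+2\sqrt\rho$ proves Eq. (6).

## IV. Itinerant atoms: arbitrary two-body interactions

### A. Decomposition of the interaction

Consider first the extended Bose-Hubbard interaction on $N$ sites, with any real symmetric matrix $U_{ij}$. Let $U_*=\max_{ij}U_{ij}$. At fixed atom number,

$$\frac12\sum_{ij}U_{ij}b_i^\dagger b_j^\dagger b_jb_i=\frac{U_*}{2}n(n-1)-\frac12\sum_{ij}(U_*-U_{ij})\,b_i^\dagger b_j^\dagger b_jb_i .$$

In suitable energy units this has the form (1), with $K\le N(N+1)/2$, for interactions of either sign. Each side well is attached to a single site, so no tunneling between distant sites is introduced. Even the on-site repulsion is generated by the light.

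For a general interaction, define

$$W(x,x')=\sum_{ijkl}x_{il}\,x'_{jk}\,b_i^\dagger b_j^\dagger b_kb_l .$$

For rank-one projectors $\pi,\pi'$, the operator $W(\pi,\pi')$ has the form $B^\dagger B$. Every matrix unit is a linear combination of at most four such projectors. A Hermitian two-body operator is therefore a real combination of $O(N^4)$ operators $W(\pi,\pi')$.

Terms with negative coefficients already fit Eq. (1). For the others we use

$$W(\pi,\pi')=n(n-1)-W(1-\pi,1)-W(\pi,1-\pi') \tag{13}$$

and expand $1$, $1-\pi$ and $1-\pi'$ in orthonormal bases. A coefficient larger than one is shared among several pairs. Thus $K$ is polynomial in $N$, and $H_0$ contains only one-body terms and a constant. In particular, this covers the density, bond and mixed interactions generated by any number of modes in Ref. [1].

### B. Spectrum and dynamics

**Result 1.** *Let $H_*$ be a number-conserving Hamiltonian for $n$ bosons or fermions on $N$ sites, with one- and two-body coefficients bounded by one. For $0<\epsilon<1$ there is a simulator (3), whose only interaction is $gF^2$, with the following properties.*

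1. *The number of wells and all couplings are polynomial in $N$, $n$ and $1/\epsilon$.*
2. *The lowest $\dim\mathcal H_0$ eigenvalues of $H$ agree with those of $H_*$ within $\epsilon$. All other eigenvalues lie at least $1/\epsilon$ higher.*
3. *The projector $\Pi$ onto these lowest levels satisfies $\|\Pi-P\|\le\epsilon$ and $\|\Pi H\Pi-H_*P\|\le\epsilon$.*

*Consequently, $\|(e^{-iHt}-e^{-iH_*t})P\|\le\epsilon(2+|t|)$.*

*Derivation.* Take $\nu=n$ and $z=K$. Let $E=1+h_0+K\nu^2$, which bounds $\|H_*\|$. Suppose that $\delta\le1$ and $s>2E$, and put $\tilde H=H+E+\delta$. Equation (4) gives

$$\tilde H\ge(H_*+E)P+2s(1-P)\ge0. \tag{14}$$

By Eqs. (5) and (14) and the min-max principle, the lowest $\dim\mathcal H_0$ eigenvalues of $H$ and $H_*$ agree within $\delta$. The corresponding eigenvalues of $\tilde H$ are at most $4E$, and the remaining ones are at least $2s$.

Equation (14) now gives $\|(1-P)\Pi\|\le\zeta:=\sqrt{2E/s}$. Since the projectors have equal rank, $\|\Pi-P\|\le\zeta$.

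Let $X=\Pi\tilde H\Pi$, so that $\|X\|\le4E$. Equation (14) gives $X\ge(H_*+E)P-4E\zeta$. Since $X\le\tilde H$, Eq. (5) gives $V^\dagger XV\le(H_*+E)P+2\delta$. Also $\|X-V^\dagger XV\|\le8E(\zeta+\eta)$. Subtracting $(E+\delta)\Pi$ from $X$, we conclude that

$$\|\Pi H\Pi-H_*P\|\le3\delta+9E(\zeta+\eta).$$

By Eqs. (6) and (7), all requirements are met by choosing first $s$ and then $g$ polynomially large. The bound on the dynamics follows from property 3 and Duhamel's formula. ∎

For the dynamics, eliminating the photon costs only a polynomially large detuning $\Delta$. Consider

$$H_L=H-gF^2-\Delta a^\dagger a+\sqrt{g\Delta}\,F(a+a^\dagger).$$

The displacement $\exp[\sqrt{g/\Delta}\,F(a^\dagger-a)]$ acts trivially on $\mathcal H_0$. It transforms $H_L$ into $H-\Delta a^\dagger a$, except that a hop changing $F$ by $p$ acquires the factor $\exp[-p\sqrt{g/\Delta}\,(a^\dagger-a)]$. On the photon vacuum, this factor differs from one by at most $|p|\sqrt{g/\Delta}$ in norm. By Duhamel's formula, the two evolutions from the photon vacuum differ by at most $4\nu g|t|\sqrt{s/\Delta}\,\sum_eq_e^2$.

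## V. One atom per cell: spin models in the thermodynamic limit

Consider $N$ spins with $d$ levels on a graph of bounded degree, with one- and two-site terms of norm at most one. An example is the finite-range extended Bose-Hubbard model with a fixed occupation cutoff. We represent each spin by one atom in a cell with $d$ main wells. The cells are then coupled only by the light.

Each two-site term is a real combination of products $\pi\otimes\pi'$ of rank-one projectors. We rewrite those with positive coefficients using

$$\pi\otimes\pi'=\pi\otimes1-\pi\otimes(1-\pi').$$

This gives the form (1), with single-cell terms in $H_0$. Now $\nu=1$ and $n=N$, while $K,h_0=O(N)$ and $z=O(1)$. Each cell has at most $u=O(1)$ side wells. The constants in this section may depend on $d$, the degree and the temperature bound $T_0$, but not on $N$.

To read out the spins, we reset any atom found in a side well to a fixed main well of its cell. We call this operation $\mathcal D$, and write $E_0$ for ground-state energies.

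**Result 2.** *Let $0<\epsilon<1$ and $N\ge1/\epsilon$. There is a simulator with*

$$g_{\rm eff}=O(N^3/\epsilon^3)$$

*and one-body amplitudes $O(N^{3/2}/\epsilon^2)$ whose free energy per site is within $\epsilon$ of that of $H_*$ for all $0\le T\le T_0$. Moreover, for every state $\varrho$,*

$${\rm Tr}[H_*\mathcal D(\varrho)]\le{\rm Tr}[H\varrho]+\epsilon N,\qquad E_0(H)\le E_0(H_*)+\epsilon N. \tag{15}$$

Thus every low-energy state of the simulator yields a low-energy state of the target.

*Derivation.* Equation (7) gives

$$\delta/N=O(1/s+s^2N/g+s^3/g).$$

Taking $s$ to be a large multiple of $1/\epsilon$, and then $g$ a large multiple of $N/\epsilon^3$, ensures $\delta\le\epsilon N/2$. The stated couplings follow from $q_K=O(N)$.

Let $J=O(1)$ bound the sum of the norms of the terms of Eq. (1) that act on any one cell, and take $s\ge J$. The operator $H_*$ conserves the set $\sigma$ of cells whose atom is in a side well. In that sector, the terms acting on $\sigma$ vanish. Restoring them changes the energy by at most $J|\sigma|$, which the term $2s|\sigma|$ in Eq. (4) exceeds. This proves the first inequality in Eq. (15) and also $E_0(H)\ge E_0(H_*)-\delta$. The second inequality follows from Eq. (5).

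Let $\mathcal Z$ and $\mathcal Z_*$ be the partition functions of the simulator and the spin model. Applying the min-max principle to Eqs. (4) and (5), and summing over $\sigma$, gives

$$e^{-\delta/T}\mathcal Z_*\le\mathcal Z\le e^{\delta/T}\big(1+ue^{-s/T}\big)^N\mathcal Z_* .$$

The free energies per site therefore differ by at most $\delta/N+uT^2/s$. This is below $\epsilon$ when $s\epsilon$ is a sufficiently large constant. ∎

Result 2 determines the complexity of the single-mode problem. Consider

$$H=\sum_ih_i+g\Big(\sum_if_i\Big)^2, \tag{16}$$

where each atom has a fixed number of levels, each $f_i$ is diagonal with integer entries, and all coefficients are polynomially bounded.

**Corollary.** *For a sufficiently large fixed number of levels, estimating the ground-state energy of Eq. (16) to inverse-polynomial accuracy is QMA-complete.*

Indeed, this problem is QMA-complete for nearest-neighbor qubit Hamiltonians on the square lattice [14]. After rescaling, Result 2 with inverse-polynomial $\epsilon$ reduces that problem to Eq. (16). Membership in QMA holds because Eq. (16) is a two-local Hamiltonian of polynomial norm [13].

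If the $h_i$ are diagonal, dynamic programming over the values of $\sum_if_i$ solves the problem in polynomial time. The hardness therefore comes from the competition between tunneling and the global interaction.

## VI. Few modes: necessity of strong coupling

We now consider any static simulator made of $N$ cells and $R$ density-coupled modes,

$$H=\sum_ih_i+\sum_{c=1}^Rg_cF_c^2,\qquad F_c=\sum_if_{c,i}.$$

The $f_{c,i}$ are real and diagonal in the basis of wells. A traveling wave counts as two modes. The signs of the $g_c$ and the finite number of wells per cell are arbitrary. Suppose that, for every $i$,

$$\|h_i\|\le\Lambda,\qquad\sum_c|g_c|\,\|f_{c,i}\|^2\le G .$$

**Result 3.** *For any division of the cells into two sets $A$ and $B$, some product state $\varrho_A\otimes\varrho_B$ has energy at most*

$$E_0(H)+2\sqrt{RNG\Lambda}.$$

*Hence a simulator that satisfies Eq. (15) for the Heisenberg ring, with $\epsilon=1/8$ and any cell-by-cell readout, must have*

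$$RG\Lambda\ge N/64. \tag{17}$$

*Derivation.* We remove correlations by measurement, in the spirit of Ref. [20]. Write $F_c=F_c^A+F_c^B$. In the ground state, measure each of these $2R$ commuting operators with Kraus operators

$$(2\pi\sigma_c^2)^{-1/4}\exp\big[-(F_c^{A,B}-x_c^{A,B})^2/4\sigma_c^2\big],\qquad\sigma_c^2=\tau/|g_c|,$$

where $\tau>0$ is a parameter. Averaged over outcomes, the interaction energy is unchanged. Each $h_i$ becomes $e^{\mathcal K}h_i$, where

$$\mathcal K=-\sum_c[f_{c,i},[f_{c,i},\cdot\,]]/8\sigma_c^2 .$$

The maps $e^{t\mathcal K}$, $t\ge0$, are averages of unitary conjugations. Therefore $\|e^{\mathcal K}h_i-h_i\|\le\|\mathcal Kh_i\|\le G\Lambda/2\tau$.

For each outcome, replace the state by the product of its marginals on $A$ and $B$. This changes the energy by $-2\sum_cg_c{\rm Cov}(F_c^A,F_c^B)$, and

$$2|{\rm Cov}(F_c^A,F_c^B)|\le\langle(F_c^A-x_c^A)^2\rangle+\langle(F_c^B-x_c^B)^2\rangle .$$

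The right side averages to $2\sigma_c^2$. The mean total cost is thus at most $NG\Lambda/2\tau+2R\tau$. Minimizing over $\tau$ gives $2\sqrt{RNG\Lambda}$, and some outcome costs no more than the mean.

Finally, take $H_*=\sum_i\boldsymbol\sigma_i\cdot\boldsymbol\sigma_{i+1}$ with $N$ even, and let $A$ and $B$ be the two sublattices. Readout preserves the product form, so the state just constructed has target energy at least $-N$. A product of singlets shows that $E_0(H_*)\le-3N/2$. Equation (15) then requires $N/4\le2\sqrt{RNG\Lambda}$, which is Eq. (17). ∎

## VII. Conclusions

A global light-induced interaction need not be limited to coupling macroscopic populations. One static mode, acting on otherwise noninteracting atoms, reproduces any two-body lattice Hamiltonian. The many cavity modes are replaced by the many values that a single scattered amplitude can take.

The saving in modes is paid for in coupling strength. For spin models, bounded couplings require a number of modes proportional to $N$. With one mode, the largest single-cell energy scale must grow at least as $N^{1/2}$, and growth as $N^3$ suffices. The optimal exponent remains open.

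These couplings are far beyond present experiments for large lattices, and the scheme does not benefit from collective enhancement. We have also not treated photon loss or spontaneous emission. The results establish what the single-mode Hamiltonian can simulate in principle.
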